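\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Isomorphisms of Operator Algebras Associated with Product Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the nonselfadjoint operator algebras generated by $k$ families of free shifts subject to unitary commutation relations. For every $k$, and for families of any cardinality, two such algebras are algebraically isomorphic exactly when their relations are product unitary equivalent after a permutation of the families. With coefficients in a C*-algebra we obtain the corresponding completely isometric classification for product systems of full correspondences with injective left actions and, in rank one, for all correspondences. We also show that the algebra of a single vertex $2$-graph need not determine the graph.
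\end{abstract}

\section{Introduction}

The noncommutative disc algebra $\cA_n$ and its weak star closure $\cL_n$ are generated by $n$ free shifts, and they depend on nothing but $n$. Once there are two families of shifts, linked by relations
\[
L_{e_i}L_{f_j}=\sum_{k,l}u_{(i,j),(k,l)}L_{f_l}L_{e_k}
\]
with $u$ an $nm\times nm$ unitary matrix, there are continuous moduli. Power and Solel \cite[Theorem 5.10]{PS} proved that the resulting algebras $\cA_u$ and $\cA_v$ are isometrically isomorphic precisely when $u$ and $v$ are \emph{product unitary equivalent}, that is, conjugate by a tensor product of two unitaries, possibly after the two families are exchanged.

These relations describe a product system over $\bZ_+^2$ with finite dimensional fibres. Every product system $X$ of C*-correspondences over $\bZ_+^k$ has such an algebra $\cA_X$, its tensor algebra, and one may ask whether $\cA_X$ determines $X$. For single vertex $k$-graphs with minimal character space, Power \cite{Po} obtained the isometric classification, and he raised the problem of removing that restriction. Gurevich \cite{G} studied subproduct systems over $\bZ_+^2$, and Hartz and Shalit \cite{HS} treated subproduct systems of rank one with infinite dimensional fibres. With C*-algebra coefficients the question is already substantial in rank one. There Muhly and Solel \cite{MS00} answered it for aperiodic correspondences, and Katsoulis and Ramsey \cite{KR}, extending \cite{KK}, answered it for unital multivariable dynamical systems. The case of a general correspondence is recorded as a problem in \cite{KR}.

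Our first main result, Theorem \ref{scalar}, removes three restrictions from the theorem of \cite{PS}. The rank is arbitrary, the fibres are arbitrary nonzero Hilbert spaces, and the isomorphism is merely algebraic. The conclusion is unchanged: the ranks agree and the product systems are isomorphic after a permutation of the coordinates. In particular, algebraically isomorphic algebras are unitarily equivalent.

We then allow coefficients and consider completely isometric isomorphisms. Theorem \ref{rankone} shows that the tensor algebra of any C*-correspondence determines it up to unitary equivalence. Theorem \ref{general} gives the classification in all ranks for full correspondences with injective left actions. No finiteness, aperiodicity or compact alignment is assumed, and neither of the two hypotheses can be dropped.

The proofs are arranged as follows. Sections 3 and 4 follow the plan of \cite{Po} and \cite{PS}, from which we take the core of the character space, its description by triangular representations, and the use of M\"obius maps and Schwarz's lemma. An analytic continuation replaces the dimension count of \cite{PS}. Instead of constructing a graded isomorphism, we apply polar decomposition to the linear part of the given one; compare \cite{KK}, \cite{KR}. In Section 5 an identity in the C*-envelope shows that, in rank one, the linear parts of an isomorphism and of its inverse are mutually adjoint. Section 6 reduces higher rank to this case, by showing that each gauge action preserves the coordinate subalgebras of the other product system. That argument is modelled on the classical fact that a complete holomorphic vector field on the ball of a Banach space is at most quadratic \cite{KU}.

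Finally, Section 7 concerns graphs. It was suggested in \cite{Po} and \cite{PS} that product unitary equivalence of permutations should reduce to product conjugacy. We show that this fails whenever $n,m\geq2$.

\section{Preliminaries}

Let $A$ be a nonzero C*-algebra. Left actions on correspondences are assumed nondegenerate. A \emph{product system} $X$ over $\bZ_+^k$ is a family of C*-correspondences $X_n$ over $A$, with $X_0=A$, together with an associative multiplication that induces unitaries $X_m\otimes_AX_n\to X_{m+n}$; see \cite{F}. Let $\ep_1,\dots,\ep_k$ be the generators of $\bZ_+^k$, and put $|n|=\sum n_i$ and $E_i=X_{\ep_i}$. The two factorisations of $X_{\ep_i+\ep_h}$ give unitary commutation relations
\[
u_{ih}:E_i\otimes E_h\to E_h\otimes E_i\qquad(i\neq h).
\]
Throughout, $Y$ is a second product system, over $\bZ_+^l$, with coefficient algebra $B$, generating fibres $F_j$ and relations $v_{jg}$.

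Elements of $X_n$ act isometrically, by left multiplication, on the Fock module $\sum_n\oplus X_n$, and we identify them with these operators. Thus $x^*y=\langle x,y\rangle$ for $x,y\in X_n$. The \emph{tensor algebra} $\cA_X$ is the norm closed span of the $X_n$. For $k=1$ this is the algebra $\mathcal T_+(E_1)$ of \cite{MS98}. When $A=\bC$ we write $\cL_X$ for its weak star closure. For subspaces $S,T$ we write $ST$ for the closed span of the products.

The gauge action is given by $\gamma_\lambda(x)=\lambda^nx$, for $x\in X_n$ and $\lambda\in\mathbb T^k$. Its Poisson integrals define completely contractive endomorphisms $\gamma_\lambda$ for $\lambda\in\overline{\mathbb D}{}^k$. Its Fourier coefficients $\Phi_n$ are completely contractive bimodule projections onto the $X_n$, and
\begin{equation}\label{cauchy}
\Phi_n(ab)=\sum_{m\leq n}\Phi_m(a)\Phi_{n-m}(b).
\end{equation}
Each element is the limit of its Ces\`aro sums, in norm in $\cA_X$ and weak star in $\cL_X$. The corresponding maps for $Y$ are written $\gamma'$ and $\Phi'_q$.

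We write $X\cong Y$ if $k=l$ and, after identifying $A$ with $B$ by a $*$-isomorphism, there are unitary bimodule maps $U_i:E_i\to F_i$ with
\begin{equation}\label{product}
v_{ih}(U_i\otimes U_h)=(U_h\otimes U_i)u_{ih}\qquad(i\neq h).
\end{equation}
For $A=\bC$ this is product unitary equivalence. The tensor products of the $U_i$ then form a unitary between the Fock modules which carries $\cA_X$ onto $\cA_Y$. For a permutation $\pi$, let $Y^\pi$ be the relabelled system with generating fibres $F_{\pi(i)}$. It has the same algebra as $Y$.

\begin{lemma}\label{polar}
Suppose that $k=l$ and $A=B$. Let $D_i:E_i\to F_i$ be adjointable bimodule maps such that $D_i$ and $D_i^*$ have dense range, and suppose that (\ref{product}) holds with $D_i$ in place of $U_i$. Then $X\cong Y$.
\end{lemma}

\begin{proof}
The operator $|D_i|$ is a bimodule map with dense range, so $U_i|D_i|=D_i$ defines a unitary bimodule map. We have $|D_i\otimes D_h|=|D_i|\otimes|D_h|$. Since $u_{ih}$ and $v_{ih}$ are unitary, the hypothesis gives $u_{ih}(|D_i|\otimes|D_h|)=(|D_h|\otimes|D_i|)u_{ih}$. Hence (\ref{product}) holds on the range of $|D_i|\otimes|D_h|$, which is dense.
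\end{proof}

\section{The character space and its core}

In this section and the next, $A=B=\bC$ and the fibres are nonzero. We fix an algebra isomorphism $\Psi$, which is either from $\cA_X$ onto $\cA_Y$ or from $\cL_X$ onto $\cL_Y$. In the second case we assume that $\Psi$ is w*-continuous or that all fibres are finite dimensional.

\begin{lemma}\label{bounded}
The map $\Psi$ is bounded. If $b\in\cL_Y$ is power bounded and $\Phi'_0(b)=1$, then $b=1$.
\end{lemma}

\begin{proof}
If $b\neq0$ and $q$ is lexicographically least with $\Phi'_q(b)\neq0$, then $\Phi'_{mq}(b^m)=\Phi'_q(b)^m$, which has norm $\|\Phi'_q(b)\|^m$. So there are no nonzero quasinilpotents and the algebras are semisimple. An isomorphism of semisimple Banach algebras is bounded \cite{J}. If $\Phi'_0(b)=1$ and $q$ is the least nonzero index with $\Phi'_q(b)\neq0$, then $\Phi'_q(b^m)=m\Phi'_q(b)$ is unbounded in $m$.
\end{proof}

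Let $E^*=E_1^*\oplus\dots\oplus E_k^*$, with the norm $\|z\|=\max\|z_i\|$. For $\zeta\in E_i^*$ and $\eta\in E_h^*$, where $i\neq h$, write $[\zeta,\eta]$ for the functional $\zeta\otimes\eta-\eta\otimes\zeta$ on $X_{\ep_i+\ep_h}$.

\begin{definition}
The \emph{variety} of $X$, its tangent spaces and its \emph{core} are
\begin{align*}
V_X&=\{z\in E^*:[z_i,z_h]=0\text{ for }i\neq h\},\\
T_z&=\{v\in E^*:[z_i,v_h]+[v_i,z_h]=0\text{ for }i\neq h\},\\
C_X&=\{z\in E^*:[z_i,\eta]=0\text{ for }i\neq h,\ \eta\in E_h^*\}.
\end{align*}
We put $\Omega_X=\{z\in V_X:\|z\|<1\}$.
\end{definition}

The core is a closed subspace, and $z\in C_X$ if and only if $T_z=E^*$. For $a\in\cL_X$ the series
\[
\hat a(z)=\sum_n(z_1^{\otimes n_1}\otimes\dots\otimes z_k^{\otimes n_k})(\Phi_n(a))
\]
is holomorphic on the open unit ball of $E^*$. Let $z\in\Omega_X$ and $v\in T_z$. These conditions say that the map
\[
\rho_{z,v}(a)=\begin{pmatrix}\hat a(z)&\hat a'(z)v\\0&\hat a(z)\end{pmatrix}
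\]
respects the commutation relations. By (\ref{cauchy}) and absolute convergence, it is a bounded w*-continuous homomorphism.

\begin{lemma}\label{unique}
Let $\rho=\left(\begin{smallmatrix}\phi&\delta\\0&\phi\end{smallmatrix}\right)$ be a bounded unital homomorphism on $\cA_X$ or $\cL_X$. In the latter case suppose that $\rho$ is w*-continuous or that the $E_i$ are finite dimensional. Let $z,v\in E^*$ be the restrictions of $\phi,\delta$. If $\|z\|<1$, then $z\in\Omega_X$, $v\in T_z$ and $\rho=\rho_{z,v}$.
\end{lemma}

\begin{proof}
The relations give $z\in V_X$ and $v\in T_z$, and the two homomorphisms agree on each $X_n$. This leaves only $\cL_X$ with finite dimensional fibres.

Let $S_i$ delete the Fourier terms with $n_i\geq N$, so that $\|S_i\|\leq N$. If $S_ib=0$, then $b=\sum_\xi\xi(\xi^*b)$, where $\xi$ runs through an orthonormal basis of $X_{N\ep_i}$. Ces\`aro sums show that $\xi^*b\in\cL_X$. Therefore
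\[
\phi(b)=\phi(\zeta^*b),\qquad \delta(b)=\delta(\zeta^*b)+\phi(\eta^*b),
\]
where $\zeta,\eta\in X_{N\ep_i}$ represent $\phi,\delta$ on that space. Here $\|\zeta\|\leq\|z\|^N$ and $\|\eta\|\leq N\|z\|^{N-1}\|v\|$. Now
\[
a-S_1\cdots S_ka=\sum_i(1-S_i)S_1\cdots S_{i-1}a,
\]
and the $i$th term is annihilated by $S_i$ and has norm at most $2N^k\|a\|$. Thus $\rho(a)=\lim_N\rho(S_1\cdots S_ka)$, and the same is true of $\rho_{z,v}$.
\end{proof}

Define a holomorphic map $\theta$ from the open unit ball of $F^*$ to $E^*$ by $\theta(w)(x)=\widehat{\Psi x}(w)$, for $x\in E_i$. Define $\sigma$ in the same way from $\Psi^{-1}$.

\begin{proposition}\label{core}
The map $\theta$ is a bijection of $\Omega_Y$ onto $\Omega_X$, with inverse $\sigma$. For $w\in\Omega_Y$, the derivative $\theta'(w)$ maps $T_w$ onto $T_{\theta(w)}$, with inverse $\sigma'(\theta(w))$. Moreover, $\theta(0)\in C_X$.
\end{proposition}

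\begin{proof}
Characters are contractive, so $\|\theta(w)\|\leq1$ on $\Omega_Y$. If equality holds at $w$, there is a unit vector $x$ in some $E_i$ with $\widehat{\Psi x}(w)=1$. The maximum principle, applied to $\lambda\mapsto\widehat{\Psi x}(\lambda w)$, gives $\Phi'_0(\Psi x)=1$. As $\Psi x$ is power bounded, Lemma \ref{bounded} yields the contradiction $x=1$. Lemma \ref{unique} now shows that
\[
\rho_{w,v}\circ\Psi=\rho_{\theta(w),\,\theta'(w)v}\qquad(w\in\Omega_Y,\ v\in T_w).
\]
This and the same formula for $\Psi^{-1}$ prove the first two assertions.

Put $w=\sigma(0)$ and $G(\lambda)=\theta'(\lambda w)\sigma'(0)$, for $|\lambda|\leq1$. Since $T_w\subseteq T_{\lambda w}$, the operator $G(\lambda)$ maps $E^*=T_0$ into $T_{\theta(\lambda w)}$. It is norm continuous in $\lambda$ and $G(1)=I$, so it is surjective for $\lambda$ near $1$. For these $\lambda$ we have $\theta(\lambda w)\in C_X$. As $C_X$ is a closed subspace, the identity theorem gives the same conclusion at $\lambda=0$.
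\end{proof}

\section{Isomorphic algebras}

We next show that the variety, with its norm, distinguishes the coordinate spaces.

\begin{lemma}\label{block}
Let $R:F^*\to E^*$ be a bounded invertible linear map which takes $V_Y$ onto $V_X$ and preserves the norms of elements of $V_Y$. Then $k=l$, and $RF_{\pi(i)}^*=E_i^*$ for some permutation $\pi$ and all $i$.
\end{lemma}

\begin{proof}
Let $Q_j$ be a coordinate projection of $F^*$ and put $P=RQ_jR^{-1}$. For every scalar $s$ the map $I+sP$ leaves $V_X$ invariant, and it preserves norms on $V_X$ if $|1+s|=1$.

Let $y$ be a unit vector in $E_h^*$ and put $x=(Py)_i$, where $i\neq h$. Since $y+sPy\in V_X$, we have $[sx,y+s(Py)_h]=0$ for all $s$, and so $[x,y]=0$. Suppose that $x\neq0$ and put $x_1=x/\|x\|$. For $|\mu|\leq1$ the vector $z=x_1+\mu y$ lies in $V_X$ and has norm one. Hence the function
\[
t\mapsto\operatorname{Re}\,\langle x_1,(z+(e^{\mathrm it}-1)Pz)_i\rangle
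\]
has a maximum at $t=0$. It follows that $\langle x_1,(Pz)_i\rangle=\langle x_1,(Px_1)_i\rangle+\mu\|x\|$ is real for all these $\mu$, which is impossible. So $P$ leaves each $E_h^*$ invariant.

Suppose that $E_h^*$ contained unit vectors $x,x'$ in the range and kernel of $P$ respectively. Then $R^{-1}x$ and $R^{-1}x'$ would be supported on disjoint sets of coordinates, giving $\|x\pm x'\|=1$, contrary to the parallelogram law. Thus each $E_h^*$ lies in a single $RF_j^*$. The same argument applies to $R^{-1}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{scalar}
Let $X$ and $Y$ be product systems of nonzero Hilbert spaces, of any dimensions, over $\bZ_+^k$ and $\bZ_+^l$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cA_X$ and $\cA_Y$ are isomorphic as algebras.
\item[(ii)] There is a w*-continuous algebra isomorphism of $\cL_X$ onto $\cL_Y$.
\item[(iii)] $k=l$ and $X\cong Y^\pi$ for some permutation $\pi$.
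\item[(iv)] $\cA_X$ and $\cA_Y$ are unitarily equivalent.
\end{enumerate}
If the fibres are finite dimensional, then w*-continuity may be omitted from (ii).
\end{theorem}

\begin{proof}
We saw in Section 2 that (iii) implies (iv), and (iv) implies (i) and (ii). It remains to derive (iii) from an isomorphism $\Psi$ as in Section 3.

Put $c=\theta(0)$. Let $\mu$ be the product of the M\"obius involutions of the unit balls of the $E_i^*$ which interchange $0$ and $c_i$. Each $\mu(z)_i$ is a linear combination of $z_i$ and $c_i$. Since $c\in C_X$, it follows that $\mu$ preserves $\Omega_X$. So $f=\mu\circ\theta$ is a bijection of $\Omega_Y$ onto $\Omega_X$ which fixes $0$, with inverse $\sigma\circ\mu$. Since $T_0=F^*$ and $T_c=E^*$, Proposition \ref{core} shows that $R=f'(0)$ is invertible, with inverse $(\sigma\circ\mu)'(0)$.

For a unit vector $w\in V_Y$, Schwarz's lemma gives $\|Rw\|\leq1$, while $Rw=\lim_{\lambda\to0}f(\lambda w)/\lambda$ lies in $V_X$. The same holds for $R^{-1}$, so Lemma \ref{block} applies. Relabel $Y$ so that $\pi$ is the identity. As $\mu'(0)$ is block diagonal, so is $\theta'(0)=\mu'(0)R$. Taking transposes, we find that the degree one part of $\Psi x$, for $x\in E_i$, is $D_ix$, where $D_i:E_i\to F_i$ is invertible.

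Write $\tilde x=x-c_i(x)1$ for $x\in E_i$. Because $c\in C_X$, the two bounded maps on $X_{\ep_i+\ep_h}$ given by
\[
xy\mapsto\tilde x\tilde y\quad\text{and}\quad yx\mapsto\tilde y\tilde x\qquad(x\in E_i,\ y\in E_h)
\]
coincide. Compose them with $\Phi'_{\ep_i+\ep_h}\Psi$. Since $\Psi\tilde x$ and $\Psi\tilde y$ have no constant term, we see that $xy\mapsto(D_ix)(D_hy)$ and $yx\mapsto(D_hy)(D_ix)$ coincide. This is (\ref{product}) for the $D_i$, and Lemma \ref{polar} completes the proof.
\end{proof}

\section{Tensor algebras of correspondences}

We return to general coefficients, and suppose that $\cA_X$ and $\cA_Y$ are completely isometrically isomorphic. The isomorphism extends to the C*-envelopes \cite[Chapter 4]{BL}. We may therefore regard the two algebras as a single algebra $\cA$, inside its C*-envelope $\cO$. Both gauge actions extend to $\cO$, and hence so do the maps $\Phi_n$ and $\Phi'_q$, now defined for all integer multi-indices. The identity $x^*y=\langle x,y\rangle$ holds in $\cO$ on each $X_n$ and each $Y_q$, because $\cO$ is a quotient of each of the C*-algebras generated on the Fock modules.

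The C*-algebra $\cA\cap\cA^*$ is represented contractively, and so $*$-homomorphically, on each Fock module. There an element which lies in the tensor algebra together with its adjoint has only a constant term. Thus
\[
A=\cA\cap\cA^*=B.
\]

Let $\cA_i$ be the closed algebra generated by $A$ and $E_i$, and $\cB_j$ that generated by $A$ and $F_j$. We shall use the following consequence of (\ref{cauchy}), which also holds for $\Phi'_{\ep_j}$:
\begin{equation}\label{dense}
\parbox{0.82\textwidth}{if a closed subalgebra $\mathcal C$ of $\cA$ is generated by $A$ and an $A$-bimodule $G$, then $\Phi_{\ep_i}(G)$ is dense in $\Phi_{\ep_i}(\mathcal C)$.}
\end{equation}

\begin{proposition}\label{adjoint}
Suppose that $\cA_i=\cB_j$. Then $\Phi'_{\ep_j}:E_i\to F_j$ is adjointable, with adjoint $\Phi_{\ep_i}:F_j\to E_i$, and both maps have dense range.
\end{proposition}

\begin{proof}
The ranges are dense by (\ref{dense}). For $x\in E_i$ and $y\in F_j$ consider the element
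\[
Z=y^*x-y^*\Phi'_0(x)-\Phi_0(y)^*x
\]
of $\cO$. Since $x\in\cB_j$, we have $x-\Phi'_0(x)\in F_j\cB_j$, and so $y^*(x-\Phi'_0(x))\in\cA$. Hence $Z\in\cA$. In the same way $x^*(y-\Phi_0(y))\in\cA$, and so $Z^*\in\cA$. Thus $Z\in A$, and $\Phi'_0(Z)=\Phi_0(Z)$. On the other hand
\begin{align*}
\Phi'_0(Z)&=y^*\Phi'_{\ep_j}(x)-\Phi_0(y)^*\Phi'_0(x),\\
\Phi_0(Z)&=\Phi_{\ep_i}(y)^*x-\Phi_0(y)^*\Phi'_0(x).
\end{align*}
Therefore $\langle y,\Phi'_{\ep_j}(x)\rangle=\langle\Phi_{\ep_i}(y),x\rangle$.
\end{proof}

When $k=l=1$ the hypothesis is automatic, and Lemma \ref{polar} gives the following.

\begin{theorem}\label{rankone}
Let $E$ and $F$ be C*-correspondences over $A$ and $B$. Then $\mathcal T_+(E)$ and $\mathcal T_+(F)$ are completely isometrically isomorphic if and only if $E$ and $F$ are unitarily equivalent along a $*$-isomorphism of $A$ onto $B$.
\end{theorem}

\section{Product systems of correspondences}

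We keep the notation of Section 5.

\subsection{Invariance of the coordinate subalgebras}

Our aim is to show that $\gamma'$ preserves each $\cA_i$. We should like to differentiate $\gamma'$ on $E_i$, and to do so we first localise in the von Neumann algebra $\cO^{**}$. In this subsection a bar denotes weak star closure in $\cO^{**}$, all maps are extended normally, and $M=\bar A$. Formula (\ref{cauchy}) persists in $\bar\cA$.

We use two standard facts \cite[Sections 8.2 and 8.5]{BL}. First, $\bar X_n=X_n^{**}$ is a self-dual Hilbert $M$-module. Second, the interior tensor product is the module Haagerup tensor product. In particular, if $T_1,\dots,T_m$ are completely bounded bimodule maps from correspondences into $\cO^{**}$, then $y_1\otimes\dots\otimes y_m\mapsto T_1(y_1)\cdots T_m(y_m)$ has norm at most $\prod\|T_\nu\|_{cb}$.

We also have, for $a,b\in\cO^{**}$, and likewise for $\Phi'$,
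\begin{equation}\label{CS}
\|\Phi_n(a^*b)\|^2\leq\|\Phi_0(a^*a)\|\,\|\Phi_0(b^*b)\|.
\end{equation}
Indeed, the entrywise map $\left(\begin{smallmatrix}\Phi_0&\Phi_n\\\Phi_{-n}&\Phi_0\end{smallmatrix}\right)$ on $M_2(\cO)$ is an average of automorphisms, so its second adjoint is positive.

By self-duality there are contractions $c_i\in\bar E_i$ and $d_j\in\bar F_j$ with
\[
\Phi'_0(x)=c_i^*x\quad(x\in\bar E_i),\qquad \Phi_0(y)=d_j^*y\quad(y\in\bar F_j).
\]
They commute with $M$, since these are bimodule maps. So $c_i^*c_i$ is central in $M$. For $0<r<1$ let $p_i$ be its spectral projection for $[0,r^2]$, and put $p=p(r)=p_1\cdots p_k$.

\begin{lemma}\label{interior}
Each $p_i$ increases to $1$ as $r\to1$, and $\|pd_j\|\leq r$.
\end{lemma}

\begin{proof}
Let $e$ be the spectral projection of $c_i^*c_i$ for $\{1\}$ and put $w=c_ie$. Then $w^*w=e=\Phi'_0(w)$, so $\Phi'_0((w-e)^*(w-e))=0$. For $x\in E_i$, (\ref{CS}) gives $\Phi'_q(w^*x-ex)=0$ for all $q$. Now $w^*x\in M$, and $x$ is the norm limit of its Ces\`aro sums for $\gamma'$. Hence $ex=w^*x$. Applying $\Phi_0$ gives $w^*x=0$ for all $x\in E_i$, and so $e=0$.

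On $X_n$ the map $p\Phi'_0$ is left multiplication by $(pc_1^{n_1}\cdots c_k^{n_k})^*$, and so it has norm at most $r^{|n|}$. Thus, for $|\lambda|<1/r$,
\[
\chi_\lambda=\sum_n\lambda^{|n|}p\,\Phi'_0\Phi_n
\]
is a bounded homomorphism and bimodule map from $\cA$ to $pM$, holomorphic in $\lambda$. On $F_j$ it has the form $y\mapsto d^*y$, where $d\in\bar F_j$ commutes with $M$. Its norm on $Y_{m\ep_j}$ is then $\|d^m\|=\|d\|^m$, so $\|d\|\leq1$. For a contraction $y\in F_j$, the function $\chi_\lambda(y)$ is therefore bounded by $1$ on $|\lambda|<1/r$. It vanishes at $\lambda=1$, so Schwarz's lemma gives $\|pd_j^*y\|=\|\chi_0(y)\|\leq r$.
\end{proof}

For fixed $r$, let $\cD_N$ be the space of normal functionals $\omega$ on $\bar\cA$ such that
\[
\omega(apb)=\omega(ab)\quad(a,b\in\bar\cA),\qquad\omega\circ\Phi_n=0\quad(|n|\geq N).
\]
Put $\Phi_E=\sum_i\Phi_{\ep_i}$. By (\ref{cauchy}), the functional $\psi(p\Phi_E(\cdot)p)$ lies in $\cD_2$ for every normal functional $\psi$.

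\begin{lemma}\label{analytic}
For $\omega\in\cD_N$ we have $\|\omega\circ\Phi'_q\|\leq2^N(1+|q|)^Nr^{|q|-N}\|\omega\|$. Consequently $\omega\circ\gamma'_\lambda$ and $p\Phi_E(\gamma'_\lambda(\cdot))p$ extend to norm holomorphic functions of $\lambda$ on the polydisc of radius $1/r$.
\end{lemma}

\begin{proof}
Write $Y_q=F_{j_1}\otimes\dots\otimes F_{j_m}$, where $m=|q|$. On each $F_j$ the maps $T_0=p\Phi_0$ and $T_1=\mathrm{id}-\Phi_0$ have completely bounded norms at most $r$ and $2$. We have
\[
\omega(y_1\cdots y_m)=\sum_{s\in\{0,1\}^m}\omega\big(T_{s_1}(y_1)\cdots T_{s_m}(y_m)\big).
\]
Terms with $N$ or more factors $T_1$ vanish. There are at most $(1+m)^N$ others, and each defines a functional on $Y_q$ of norm at most $2^Nr^{m-N}\|\omega\|$. The last assertion follows on summing the series $\sum\lambda^q\,\omega\circ\Phi'_q$, the estimate being uniform in $\omega$.
\end{proof}

The next lemma is the counterpart of Proposition \ref{core}.

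\begin{lemma}\label{core2}
If $h\neq i$, then $c_i$ and $p_i$ commute with $\bar E_h$.
\end{lemma}

\begin{proof}
For $|\lambda|\leq1$ put $\psi_\lambda=\Phi_0\gamma'_{(\lambda,\dots,\lambda)}$ and $G_\lambda=\Phi_E\gamma'_{(\lambda,\dots,\lambda)}$. By Lemma \ref{analytic}, $G_\lambda$ is injective on $p(\sum\bar E_i)p$ for $\lambda$ near $1$. Define bounded maps $\kappa_\lambda,\kappa'_\lambda:X_{\ep_i+\ep_h}\to E_i+E_h$ by
\[
\kappa_\lambda(xy)=\psi_\lambda(x)y+x\psi_\lambda(y),\qquad\kappa'_\lambda(yx)=\psi_\lambda(y)x+y\psi_\lambda(x),
\]
for $x\in E_i$, $y\in E_h$. By (\ref{cauchy}), $G_\lambda\kappa_\lambda=G_\lambda=G_\lambda\kappa'_\lambda$ on $X_{\ep_i+\ep_h}$. So, for each $\xi$, we have $p(\kappa_\lambda\xi-\kappa'_\lambda\xi)p=0$ for $\lambda$ near $1$, and hence also for $\lambda=0$ by the identity theorem. Letting $r\to1$ gives $\kappa_0=\kappa'_0$.

Now $\psi_0=\Phi'_0$. Taking components in $E_h$, we see that the maps $xy\mapsto(c_i^*x)y$ and $yx\mapsto y(c_i^*x)$ coincide. Taking the inner product with $y'\in E_h$, this says that $(c_iy')^*\xi=(y'c_i)^*\xi$ for all $\xi\in X_{\ep_i+\ep_h}$. Thus $c_iy'=y'c_i$. It follows that
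\[
y'^*c_i^*c_iy=c_i^*y'^*yc_i=y'^*y\,c_i^*c_i\qquad(y,y'\in E_h).
\]
So $c_i^*c_i$ commutes with $E_h$, as do its spectral projections.
\end{proof}

\begin{lemma}\label{positions}
For each $n$ there are orthogonal projections $P_r$ on the Hilbert module $\bar X_n$, increasing to the identity as $r\to1$, such that $P_r(\xi p\eta)=P_r(\xi\eta)$ for $m\leq n$, $\xi\in\bar X_m$ and $\eta\in\bar X_{n-m}$.
\end{lemma}

\begin{proof}
As $p_i$ is central in $M$, the formula $P_i^m(\xi\eta)=\xi p_i\eta$ defines an orthogonal projection on $\bar X_n$. By Lemma \ref{core2} it depends only on $i$ and $m_i$. Any two of these projections can therefore be written as $P_i^m$ and $P_h^{m'}$ with $m\leq m'$, and so they commute. There are finitely many, and each increases to the identity by Lemma \ref{interior}. Let $P_r$ be their product.
\end{proof}

Fix $j$, and let $\beta_t$ be the one parameter subgroup of $\gamma'$ with $j$th coordinate $e^{\mathrm it}$ and the other coordinates $1$.

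\begin{lemma}\label{first}
Let $x\in p\bar E_ip$ and $n\in\bZ_+^k$. Then $\|\Phi_n(\beta_tx-x)\|=O(t)$ as $t\to0$. If $n\notin\bZ_+\ep_i$, then every weak star cluster point $\xi$ of $t^{-1}\Phi_n(\beta_tx)$ satisfies $\xi\bar E_i=0$.
\end{lemma}

\begin{proof}
Let $x'\in p'\bar E_ip'$, where $p'=p(r')$ is arbitrary, and put $\Delta=\beta_tx-x$ and $\Delta'=\beta_tx'-x'$. The $*$-automorphism $\beta_t$ fixes $x'^*x\in M$, so
\begin{equation}\label{skew}
x'^*\Delta+\Delta'^*x=-\Delta'^*\Delta.
\end{equation}
Taking $x'=x$ gives $\Phi_0(\Delta^*\Delta)=-2\operatorname{Re}\,x^*\Phi_{\ep_i}(\Delta)$. By Lemma \ref{analytic} this is a norm analytic function of $t$. It is positive and vanishes at $t=0$, so it is $O(t^2)$. The same holds for $\Delta'$. The first assertion now follows from (\ref{CS}) with $a=1$.

Suppose that $n\notin\bZ_+\ep_i$, and apply $\Phi_{n-\ep_i}$ to (\ref{skew}). The second term gives $\Phi_{2\ep_i-n}(\Delta')^*x$, which is zero because $2\ep_i-n$ has a negative coordinate. So $x'^*\Phi_n(\beta_tx)=O(t^2)$ by (\ref{CS}), and $x'^*\xi=0$. Letting $r'\to1$, we get $E_i^*\xi=0$. Thus $\xi\bar E_i$ is a subset of $\bar X_{n+\ep_i}$ orthogonal to $E_iX_n=X_{n+\ep_i}$, and so it is zero.
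\end{proof}

\begin{proposition}\label{invariant}
If the left action of $A$ on $E_i$ is injective, then $\gamma'$ leaves $\cA_i$ invariant.
\end{proposition}

\begin{proof}
Let $s$ be the central projection of $M$ for which $M(1-s)$ is the kernel of the left action on $\bar E_i$. For $\xi\in\bar X_n$ we have $\xi\bar E_i=0$ if and only if $\xi s=0$. Fix $r$, and let $\cD$ consist of those $\omega\in\bigcup_N\cD_N$ which vanish on $\cA_i$ and satisfy $\omega(as)=\omega(a)$ for all $a$. For $\omega\in\cD\cap\cD_N$ the function $\omega\circ\beta_t$ is norm analytic on $\mathbb R$. We claim that its derivative $\dot\omega$ at $0$ belongs to $\cD$.

The identities involving $p$ and $s$ pass to $\omega\circ\beta_t$ and to $\dot\omega$, since $\beta_t$ fixes $M$. Also $\dot\omega$ vanishes on $A$. In evaluating $\dot\omega$ on a product $x_1\cdots x_m$ of elements of generating fibres, we may replace each $x_\nu$ by $px_\nu p$. Then
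\begin{equation}\label{expand}
\omega(\beta_t(x_1\cdots x_m))=\sum\omega\big(\Phi_{n^1}(\beta_tx_1)\cdots\Phi_{n^m}(\beta_tx_m)\big),
\end{equation}
where the sum is over multi-indices with $|n^1|+\dots+|n^m|<N$. If $m>N$, at least two of the $n^\nu$ are zero in each term, so (\ref{expand}) is $O(t^2)$ by Lemma \ref{first}. Hence $\dot\omega\in\cD_{N+1}$.

Now let every $x_\nu$ lie in $p\bar E_ip$. The terms of (\ref{expand}) with all $n^\nu\in\bZ_+\ep_i$ vanish. Any other term has a factor $\Phi_{n^\nu}(\beta_tx_\nu)$, of size $O(t)$, with $n^\nu\notin\bZ_+\ep_i$. With an error $O(t^2)$ we may replace each remaining factor by its value at $t=0$, which is the corresponding $x_{\nu'}$ or zero. After division by $t$, every cluster value of the term is thus zero or has the form
\[
\omega(x_1\cdots x_{\nu-1}\,\xi\,x_{\nu+1}\cdots x_ms),
\]
with $\xi$ as in Lemma \ref{first}. This is zero too, because $\xi x_{\nu+1}=0$ if $\nu<m$, and $\xi s=0$ if $\nu=m$. So $\dot\omega$ vanishes on $\cA_i$, and the claim is proved.

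By the group law and the claim, all derivatives of $\omega\circ\beta_t$ at $0$ lie in $\cD$. By analyticity, $\omega\circ\beta_t$ vanishes on $\cA_i$ for every $t$. For $n\notin\bZ_+\ep_i$ and any normal functional $\psi$, Lemma \ref{positions} and (\ref{cauchy}) show that $\psi(P_r(\Phi_n(\cdot))s)$ lies in $\cD$. Letting $r\to1$, we obtain $\Phi_n(\beta_tx)s=0$ for $x\in E_i$. Thus the element $\xi=\Phi_n(\beta_tx)$ of $X_n$ satisfies $\langle\xi,\xi\rangle E_i=0$, and injectivity gives $\xi=0$. Hence $\beta_tx\in\cA_i$. Since $j$ was arbitrary, the proof is complete.
\end{proof}

\subsection{The classification}

Recall that $E_i$ is \emph{full} if its inner products span a dense subspace of $A$. A central projection in the multiplier algebra of $A$ which commutes with every $E_i$ splits $X$ as a direct sum of two product systems. The permutation of coordinates can be chosen separately on each summand, and this is the only new feature.

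\begin{theorem}\label{general}
Let $X$ and $Y$ be product systems over $\bZ_+^k$ and $\bZ_+^l$ whose generating correspondences are full and have injective left actions. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cA_X$ and $\cA_Y$ are completely isometrically isomorphic.
\item[(ii)] $k=l$ and there are decompositions $X=\bigoplus_{\pi\in S_k}X(\pi)$ and $Y=\bigoplus_{\pi\in S_k}Y(\pi)$, with zero summands allowed, such that $X(\pi)\cong Y(\pi)^\pi$ for each $\pi$.
\end{enumerate}
In particular, if $X$ is not a nontrivial direct sum, then (i) holds if and only if $k=l$ and $X\cong Y^\pi$ for some $\pi$.
\end{theorem}

\begin{proof}
That (ii) implies (i) follows from Section 2. Assume (i). By Proposition \ref{invariant} and symmetry, $\Phi'_q(\cA_i)\subseteq\cA_i$ and $\Phi_n(\cB_j)\subseteq\cB_j$. Put
\[
E_{ij}=E_i\cap\cB_j=\Phi_{\ep_i}(\cB_j),\qquad F_{ij}=F_j\cap\cA_i=\Phi'_{\ep_j}(\cA_i).
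\]
By (\ref{dense}), $\sum_jE_{ij}$ is dense in $E_i$ and $\sum_iF_{ij}$ is dense in $F_j$. Since $\Phi_{\ep_i}$ annihilates $F_{hj}$ for $h\neq i$, (\ref{dense}) also shows that $\Phi_{\ep_i}(F_{ij})$ is dense in $E_{ij}$. Likewise $\Phi'_{\ep_j}(E_{ij})$ is dense in $F_{ij}$. As these are bimodule maps, $E_{ij}$ and $F_{ij}$ have the same left annihilator, and their inner products generate the same closed ideal $I_{ij}$ of $A$.

We first show that
\begin{equation}\label{zero}
E_{ij}E_{hj}=0\qquad(h\neq i).
\end{equation}
For $y\in F_{ij}$ and $y'\in F_{hj}$ we have $y^*y'\in A$, and so
\[
\Phi_{\ep_i}(y)^*\Phi_{\ep_h}(y')=\Phi_{\ep_h-\ep_i}(y^*y')=0.
\]
Thus $E_{ij}^*E_{hj}=0$ in $\cO$. Let $\Pi=\gamma'_\lambda$, where $\lambda_j=1$ and the other coordinates are zero. This homomorphism fixes $\cB_j$ and maps the other $\cB_g$ into $A$. So it maps $E_i$ into $E_{ij}+A$, and $E_h$ into $E_{hj}+A$. An element $\xi$ of $E_{ij}E_{hj}$ lies in $\cB_j$ and in $E_hE_i$. Hence $\xi=\Phi_{\ep_i+\ep_h}\Pi(\xi)$ lies in $E_{hj}E_{ij}$. It follows that $\xi^*\xi=0$, which proves (\ref{zero}).

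By (\ref{zero}), $I_{ij}F_{hj}=0$ for $h\neq i$. So $I_{ij}I_{hj}$ annihilates $F_j$, and is zero by injectivity. Since $F_{ij}=F_{ij}I_{ij}$, fullness of $F_j$ gives $A=\bigoplus_iI_{ij}$. Let $z_{ij}$ be the central multiplier projection of $A$ corresponding to $I_{ij}$. On $F_{hj}$, both left and right multiplication by $z_{ij}$ are the identity if $h=i$ and zero otherwise. Together with the symmetric statements, this shows that $z_{ij}$ commutes with $E_i$ and $F_j$, and that
\[
\sum_iz_{ij}=1=\sum_jz_{ij},\qquad z_{ij}E_i=E_{ij},\qquad z_{ij}F_j=F_{ij}.
\]
Summing all the $z_{ij}$ gives $k=l$. The projections $z_\pi=\prod_iz_{i\pi(i)}$, for $\pi\in S_k$, are orthogonal and have sum $1$.

Next we check that $z_{ij}$ commutes with $E_h$ for $h\neq i$. It suffices to show that every $x\in z_{ij}E_hz_{ig}$ is zero when $g\neq j$. The $g$th circle of $\gamma'$ fixes $E_{ij}$ pointwise. It also fixes $E_hz_{ig}$, since $z_{hg}z_{ig}=0$ and so $E_hz_{ig}\subseteq\sum_{g'\neq g}\cB_{g'}$. Therefore it fixes $x$, and it fixes
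\[
xE_{ig}\subseteq z_{ij}(E_hE_i)z_{ig}=(z_{ij}E_i)(E_hz_{ig}).
\]
Taking first Fourier coefficients for this circle gives $x\Phi'_{\ep_g}(E_{ig})=0$. So $xF_g=xF_{ig}=0$, and $x=0$ by injectivity.

The $z_\pi$ thus commute with $\cA$, and they split both systems, with $X(\pi)=z_\pi X$ and $Y(\pi)=z_\pi Y$. Passing to a summand and relabelling, we may assume that $z_{ii}=1$, and hence $\cA_i=\cB_i$, for all $i$. By Proposition \ref{adjoint} the maps $D_i=\Phi'_{\ep_i}|E_i$ are adjointable, and they and their adjoints have dense range. For $x\in E_i$ and $y\in E_h$, with $h\neq i$, (\ref{cauchy}) gives
\[
\Phi'_{\ep_i+\ep_h}(xy)=(D_ix)(D_hy),\qquad\Phi'_{\ep_i+\ep_h}(yx)=(D_hy)(D_ix).
\]
So the $D_i$ satisfy (\ref{product}), and Lemma \ref{polar} applies.
\end{proof}

\section{Special cases}

\subsection{Higher rank graphs}

A $k$-graph $\Lambda$ has a product system over $c_0(\Lambda^0)$, in which $X_n$ is densely spanned by the paths of degree $n$. The hypotheses of Theorem \ref{general} say that every vertex both receives and emits an edge of each colour. The tensor algebra is generated by the left regular representation on $\ell^2(\Lambda)$, so it depends only on the category $\Lambda$ and not on the colouring. This leads to examples showing that both hypotheses are needed.

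Take two copies of the single vertex $2$-graph $\bZ_+\times\mathbb F_2^+$, which has one red and two blue loops. Adjoin a vertex $v$. For each path $\mu$ of nonzero degree in either copy, adjoin a path $\bar\mu$ with the same degree and source and with range $v$, and put $\bar\mu\nu=\overline{\mu\nu}$. The result is a connected $2$-graph with four red and eight blue edges. Exchanging the colours of all paths whose source is in the second copy gives a $2$-graph with the same category, but with six edges of each colour. The two product systems have injective left actions and the same tensor algebra, yet they fail (ii). The opposite graphs give such a pair of full systems.

We do not determine the complete invariant for such degenerate systems when $k\geq2$.

\subsection{Permutation relations}

A single vertex $2$-graph with $n$ red and $m$ blue edges is specified by a permutation $\tau$ of the $nm$ pairs $(i,j)$, through the relations $e_if_j=f_{j'}e_{i'}$, where $\tau(i,j)=(i',j')$. Write $\cA_\tau$ for its algebra. Two such graphs are isomorphic when their permutations are conjugate under $S_n\times S_m$. If $n=m$, we also allow the colours to be exchanged.

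\begin{theorem}
Fix $n,m\geq1$. The single vertex $2$-graphs with $n$ red and $m$ blue edges are classified by their tensor algebras if and only if $\min(n,m)=1$. If $n,m\geq2$, there are nonisomorphic graphs whose algebras are unitarily equivalent.
\end{theorem}

\begin{proof}
Suppose that $\min(n,m)=1$. By Theorem \ref{scalar}, isomorphic algebras have unitarily equivalent permutation matrices. The traces of powers determine the cycle type, so the permutations are conjugate.

Suppose that $n,m\geq2$ and $n\neq m$. Let $\tau$ transpose $(1,1)$ and $(1,2)$, and let $\tau'$ transpose $(1,1)$ and $(2,1)$. Their matrices are the reflections along $e_1\otimes(f_1-f_2)$ and $(e_1-e_2)\otimes f_1$. Both vectors are elementary tensors, so the matrices are product unitary equivalent. But $\tau$ moves points within a row and $\tau'$ moves points within a column, so they are not conjugate under $S_n\times S_m$.

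Finally, let $n=m\geq2$. Index the edges by $\bZ/n\bZ$ and take the relations
\[
e_if_j=f_{i+j}e_j.
\]
With $\zeta=e^{2\pi\mathrm i/n}$, put $e'_a=n^{-1/2}\sum_i\zeta^{ai}e_i$ and $f'_b=n^{-1/2}\sum_j\zeta^{bj}f_j$. Since $ai+bj=a(i+j)+(b-a)j$, these orthonormal bases satisfy
\[
e'_af'_b=f'_ae'_{b-a}.
\]
So the two $2$-graphs defined by these sets of relations have unitarily equivalent algebras. In the first, every red edge and every blue edge are initial segments of a common path of degree $(1,1)$. In the second, this holds for $e'_a$ and $f'_b$ only when $a=b$. The property is unaffected by exchanging colours, so the graphs are not isomorphic.
\end{proof}

\begin{remark}
For $n=2$ the last change of basis is the Hadamard transform, and the two permutations are mutually inverse $3$-cycles. These are two of the nine semigroups listed for $n=m=2$ in \cite{Po}. Their algebras are counted as distinct in \cite[Theorem 7.4]{Po} and \cite[Section 6.2]{PS}. The calculation above shows that they are isomorphic, so that there are at most eight isomorphism classes rather than nine.
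\end{remark}

\end{document}
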